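# Complex Trajectories and Semiclassical Tunneling Wave Functions in Several Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the part of a semiclassical wave packet that tunnels through an analytic potential barrier in any dimension, without assuming symmetry or separability. The result holds for an $\hbar$–independent open set of incoming wave packets aimed near a shortest tunneling path. The transmitted wave is the evolution of a single WKB state created at the exit from the barrier, with an exponentially small relative error, for exponentially long times. Its leading term is a Gaussian whose exponent, prefactor, center, and width are given by one complex solution of Newton's equation.

## 1 Introduction

This paper describes the wave that tunnels through a potential barrier when there is more than one space dimension. We consider scattering solutions of
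$$
i\hbar\,\frac{\partial\Psi}{\partial t}=H\Psi,\qquad H=-\frac{\hbar^2}{2}\Delta+V(x),\qquad \Psi(t)\in L^2(\mathbb R^n),\tag{1.1}
$$
for small $\hbar$, where $V$ is analytic and separates two classically allowed regions. For $n=1$, Gradinaru, Hagedorn, and Joye [1] proved that the tunneling wave is Gaussian to leading order, and they based a numerical "spawning" algorithm on this fact [2]. We prove such a result for every $n$.

### 1.1 An Informal Account of the Results

The precise statements are Theorems 2.11 and 2.12 and Corollary 2.13. We first describe them informally.

At a given energy, a shortest path through the barrier in the Agmon metric is a classical trajectory that runs for an imaginary time $-iT$. It is called an instanton. Its entrance point is the turning point of a real trajectory that comes in from infinity. Suppose the incoming wave packet has the momentum space form $P(\xi)e^{-g(\xi)/\hbar}$, is aimed close to that real trajectory, and has little weight at high energies. Then the following hold.

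1. Beyond the barrier, $\Psi(t)$ is the evolution of one WKB state that is spawned at the exit point. The relative error is $O(e^{-c/\hbar})$ for times up to $e^{c/\hbar}$.
2. The leading term is a Gaussian. It is determined by the complex trajectory that satisfies $X(t)\sim-i\nabla g(\xi)+t\xi$ in the distant past, crosses the barrier in imaginary time, and comes out real.
3. The energy distribution does not determine the exponential rate. If the instanton is non-degenerate, moving the incoming packet sideways strictly increases the rate.

Item 2 is the method of complex trajectories, which has been used in chemistry and physics since the early 1970s. Item 3 has no analog in one dimension. It shows that the relevant trajectory is in general not the instanton itself.

The idea of the proof is as follows. Agmon estimates show that an error committed at Agmon distance $\rho$ inside the barrier does no harm if it is exponentially smaller than $e^{-\rho/\hbar}$. We achieve this accuracy with a Gaussian beam that follows the real trajectory, a stationary WKB solution along the instanton, and a second beam at the exit. Fourier transforms in complex time connect the three pieces. The minimality of the instanton rules out caustics and keeps the beam localized all the way across. Since every error has an exponential margin, the construction survives perturbations of the packet that are independent of $\hbar$.

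We do not treat packets aimed far from every instanton. Numerical work [8] indicates that other tunneling mechanisms can take over there.

## 2 A Precise Formulation of the Problem

We fix energies $0<E_1<E_0<E_2$ and make four hypotheses. The first two are:

**i)** $V$ is bounded and real analytic on $\mathbb R^n$.

**ii)** The set $\{V\le E_2\}$ is the union of two disjoint closed sets $Z_-$ and $Z_+$, and $|\nabla V|$ has a positive lower bound on $\{E_1\le V\le E_2\}$.

For $E_1\le E<E_2$, let $U_\pm(E)=Z_\pm\cap\{V\le E\}$, and let $S(E)$ be the distance between these two sets in the Agmon metric $2(V-E)_+\,dx^2$. We set $S(E)=S(E_1)$ for $E<E_1$, and $S(E)=0$ for $E\ge E_2$. We write $\Omega_\pm=U_\pm(E_1)$, and $\mathbf 1_+$ denotes the characteristic function of $\Omega_+$.

**iii)** The distance $S_0=S(E_0)$ is attained by an instanton. That is, $\gamma''=\nabla V(\gamma)$ has a solution on $[0,T]$ from $x_-\in Z_-$ to $x_+\in Z_+$, with $V(x_\pm)=E_0$, $\gamma'(0)=\gamma'(T)=0$, and $\int_0^T|\gamma'|^2=S_0$.

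**iv)** The solution of $\ddot q=-\nabla V(q)$ with $q(0)=x_-$ and $\dot q(0)=0$ satisfies $q(t)=y_0+tk+o(1)$ and $\dot q(t)\to k\neq0$ as $t\to-\infty$. There is an open cone $\mathcal C\ni k$ such that all large $x\in-\mathcal C$ lie in $\Omega_-$ and satisfy $|V(x)|\le C|x|^{-2}$. Moreover, $V$ extends holomorphically, with the same bound, to the points $t\xi$ with $-t$ large and $\xi\in\mathbb C^n$ near $k$.

We do not require the instanton to be unique or non-degenerate. Note that $k^2=2E_0$, that $q$ is even, and that $\gamma(\tau)=q(-i\tau)$. Since $q$ is not periodic, $V(q(t))<E_0$ for $t\ne0$. By following the gradient flow of $V$, we see from ii) that
$$
\operatorname{dist}_E(x,U_\pm(E))\le C\,(V(x)-E)_+^{3/2}\qquad\text{for }x\in Z_\pm .\tag{2.1}
$$

Besides [1], the closest time–dependent result is [3], on reflection above a barrier in one dimension. For $n\ge2$, complex trajectories were introduced in [4] and tested numerically in [5], where time contours like ours appear. Formal calculations organized around the instanton and its real continuation are given in [6, 7].

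Rigorous multidimensional results mainly concern eigenvalues and resonances. Helffer and Sjöstrand [9] computed the widths of resonances generated by the bottom of a well. We borrow from them the idea of passing the exit caustic with an integral representation and analytic symbols. For highly excited resonances, [10] obtains the exponential rate under an assumption on the resonant state. We know of no earlier proof of the leading behavior of a wave packet transmitted through a non-separable barrier.

### 2.1 The Incoming Wave Packets

Let $H_0=-\hbar^2\Delta/2$ and $\hat\psi(\xi)=(2\pi\hbar)^{-n/2}\int e^{-ix\cdot\xi/\hbar}\psi(x)\,dx$. By Cook's method, $W\psi=\lim_{t\to-\infty}e^{itH/\hbar}e^{-itH_0/\hbar}\psi$ exists when $\hat\psi$ is supported in $\mathcal C$. The operator $W$ is isometric, and $HW=WH_0$. We study
$$
\Psi(t)=e^{-itH/\hbar}\,W\psi_{\rm in},\qquad \hat\psi_{\rm in}(\xi)=P(\xi,\mu)\,e^{-g(\xi,\mu)/\hbar}.\tag{2.2}
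$$
Here $\mu$ is a finite dimensional real parameter, which we usually suppress. We assume:

**(C1)** The complex-valued functions $P$ and $g$ are smooth, and are real analytic near $(k,0)$. The support of $P(\cdot,\mu)$ lies in a fixed compact neighborhood $\mathcal K\subset\mathcal C$ of $k$.

**(C2)** The function $\alpha(\xi)=\operatorname{Re}g(\xi,0)+S(\xi^2/2)$ satisfies $\alpha(\xi)\ge\alpha_0+c_0|\xi-k|^2$ on $\mathcal K$, where $\alpha_0=\alpha(k)$ and $c_0>0$.

**(C3)** $\operatorname{Im}\nabla g(k,0)=y_0$.

Condition (C2) is the counterpart of the non-degenerate minimum assumed in [1]. Condition (C3) aims the packet along $q$ and fixes the origin of time. Both are imposed only at $\mu=0$.

**Remarks**

**i)** The main example is the Gaussian family
$$
g=\tfrac12(\xi-\eta)\cdot\Sigma(\xi-\eta)+ia\cdot\xi,\tag{2.3}
$$
where $\mu$ parameterizes the position $a$, the momentum $\eta$, and the complex symmetric matrix $\Sigma$. Suppose $S$ is twice differentiable at $E_0$. The proof of Lemma 2.1 shows that $S'(E_0)=-T$. Since $S\ge0$, there is a $K$ with $S(\xi^2/2)\ge S_0-Tk\cdot(\xi-k)-K|\xi-k|^2$ for all $\xi$. So (C2) and (C3) hold at $\Sigma=\kappa I$, $\eta=(1-T/\kappa)k$, $a=y_0$, whenever $\kappa>2K$.

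**ii)** Suppose also that $W$ exists on all of $L^2$. For large $\kappa$, the part of the Gaussian removed by a cutoff $P$ has norm smaller than the error terms below. Our results then hold for exact Gaussians, with no energy cutoff.

**iii)** A non-separable potential to which all of this applies is $V=e^{-x_1^2}(2-e^{-|x'|^2})$, where $x=(x_1,x')$ and $E_2<1$. Since $V(x)\ge V(x_1,0)$, the instanton lies on the $x_1$–axis, and $S$ is the analytic one dimensional action.

Below, $c$ and $C$ denote positive constants independent of $\hbar$. In exponents, $o(1)$ denotes a quantity, independent of $\hbar$, that tends to zero as $\mu\to0$ and the spectral parameter tends to $E_0$.

### 2.2 Complex Classical Trajectories

We first split off a function of the energy from $g$. For $E$ near $E_0$, let $G(E)$ be the minimum of $\operatorname{Re}g(\xi,0)-\frac{c_0}2|\xi-k|^2$ over the $\xi$ near $k$ with $\xi^2=2E$. By (C2), this minimum is non-degenerate at $E=E_0$, so $G$ is analytic. Put $\tilde g=g-G(\xi^2/2)$ and $Q(E)=e^{-G(E)/\hbar}$. For $\mu=0$,
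$$
\operatorname{Re}\tilde g(\xi)\ge\tfrac{c_0}2|\xi-k|^2,\qquad G(E)+S(E)\ge\alpha_0,\tag{2.4}
$$
with equality at $k$ and at $E_0$, respectively. In particular, $B=\operatorname{Re}\tilde g''(k,0)$ is positive definite.

Let $d_\pm$ be the Agmon distances to $U_\pm(E_0)$, and let $\ell(\tau)=\int_0^\tau|\gamma'|^2$. Minimality gives $d_-(\gamma(\tau))=\ell(\tau)$ and $d_+(\gamma(\tau))=S_0-\ell(\tau)$. It also shows that $\gamma$ is embedded and that $\gamma'\ne0$ on $(0,T)$. For Lipschitz $Y$, define
$$
I_\tau(Y)=\int_0^\tau\left(|Y'|^2+\overline Y\cdot V''(\gamma)Y\right).
$$

**Lemma 2.1** *a) We have $G'(E_0)=T$. If $Y$ is complex-valued and $\nabla V(x_-)\cdot Y(0)=\nabla V(x_+)\cdot Y(T)=e$, then $I_T(Y)+G''(E_0)|e|^2\ge0$.*

*b) If $Y$ is real and $\nabla V(x_-)\cdot Y(0)=0$, then, locally uniformly for $0<\tau<T$,*
$$
d_-(\gamma(\tau)+Y(\tau))\le\ell(\tau)+\gamma'(\tau)\cdot Y(\tau)+\tfrac12I_\tau(Y)+O(\|Y\|_{\rm Lip}^3).
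$$

**Proof** The Agmon length of a path $z$ at energy $E$ is at most $\int(\frac12|z'|^2+(V(z)-E)_+)$. Take $Y$ real, $z=\gamma+\epsilon Y$, and $E=E_0+\epsilon e$. At both ends, $V(z)-E=O(\epsilon^2)$. By (2.1), the ends can be joined to $U_\pm(E)$ at a cost $O(\epsilon^3)$.

At parameter distance $\sigma$ from the nearer end, $V(z)-E\ge c\sigma^2-C|\epsilon|\sigma-C\epsilon^2$. So replacing $(V-E)_+$ by $V-E$ costs another $O(\epsilon^3)$. Expanding the integral gives
$$
S(E)\le S_0-\epsilon eT+\tfrac12\epsilon^2I_T(Y)+O(\epsilon^3).
$$
Since $G+S$ is minimal at $E_0$, part a) follows for real $Y$. For complex $Y$, add the results for the real and imaginary parts. The same argument on $[0,\tau]$ with $e=0$ proves b). ∎

To start trajectories at $t=-\infty$, we use the variables
$$
\sigma=-1/t,\qquad y=x/t,\qquad \mathcal V(\sigma,y)=t^2\,V(ty).\tag{2.5}
$$
Newton's equation becomes $d^2y/d\sigma^2=-\nabla_y\mathcal V$. By iv), $\mathcal V$ is bounded and holomorphic for $y$ near $k$. The condition $x(t)=b+t\xi+o(1)$ becomes the initial condition $y=\xi$, $dy/d\sigma=-b$ at $\sigma=0$. It therefore determines a unique solution, which is holomorphic in $(b,\xi)$.

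Consider the time contour that runs from $-\infty+iT$ to $iT$, down to $0$, and then along the positive real axis. For complex $\xi$ near $k$, let $X(t,\xi)$ solve $\ddot X=-\nabla V(X)$ along this contour, with
$$
X(t,\xi)=-i\nabla g(\xi)+t\,\xi+o(1)\qquad\text{as }t\to-\infty+iT.\tag{2.6}
$$
By (2.4), Lemma 2.1, and (C3), $\nabla g(k,0)=Tk+iy_0$. So for $\mu=0$ and $\xi=k$, this trajectory follows $q$, then $\gamma$, and then the real trajectory that leaves $x_+$ at time $0$. The energy of $X$ is $E=\xi^2/2$. Its action is
$$
\Phi=ig(\xi)-i\,\xi\cdot\nabla g(\xi)+tE-2\int_{-\infty+iT}^{t}V(X(t',\xi))\,dt'.\tag{2.7}
$$

We also need the trajectories $\tilde X(s,\xi)$ and the action $\varphi$ that are defined in the same way from $\tilde g$, starting on the real $s$–axis. They are related to $X$ by $X(t,\xi)=\tilde X(s,\xi)$ with $t=s+iG'(E)$. Put $\Theta=\varphi+Es$. Then $\Phi=\Theta+iG(E)-Et$. If $x$ and $p$ denote position and momentum, the first variation of the action gives
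$$
d\varphi=p\cdot dx-E\,ds,\qquad d\Theta=p\cdot dx+s\,dE,\qquad d\Phi=p\cdot dx-E\,dt.\tag{2.8}
$$
We regard $\varphi$, $\Theta$, and $\Phi$ as functions of $(s,x)$, $(E,x)$, and $(t,x)$, wherever these can replace $(s,\xi)$ as coordinates. For $\mu=0$, $\varphi(s,q(s))$ is real for real $s$, and
$$
\operatorname{Im}\Theta(E_0,\gamma(\tau))=\ell(\tau),\qquad \operatorname{Im}\nabla_x\Theta(E_0,\gamma(\tau))=\gamma'(\tau).\tag{2.9}
$$

**Lemma 2.2** *Let $\mu=0$ and $\xi=k$.*

*a) For real $s$, $\partial_\xi\tilde X$ is invertible and $\operatorname{Im}\nabla_x^2\varphi>0$.*

*b) At $s=-i\tau$ with $0<\tau<T$, $(E,x)$ are coordinates. Moreover, $\operatorname{Im}\Theta(E_0,x)>d_-(x)$ for all real $x\notin\gamma$ near $\gamma(\tau)$.*

*c) For real $t\ge0$, $\partial_\xi X$ is invertible and $\operatorname{Im}\nabla_x^2\Phi>0$.*

**Proof** A variation $v\in\mathbb C^n$ of $\xi$ changes the asymptotic data of $\tilde X$ by $(-i\tilde g''v,v)$. The linearized flow along a real trajectory conserves $\operatorname{Im}(\overline{\delta x}\cdot\delta p)$. So this quantity equals $\bar v\cdot Bv$ for all real $s$, which proves a).

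Now allow a variation $\delta s$ as well. At $s=-i\tau$, we have $\delta x=Y(\tau)$ and $\delta p=iY'(\tau)$, where
$$
Y(\tau)=\partial_\xi\tilde X(-i\tau,k)\,v+i\,\delta s\,\gamma'(\tau)
$$
solves $Y''=V''(\gamma)Y$. The variation of the energy is $e=k\cdot v=\nabla V(x_-)\cdot Y(0)=\nabla V(x_+)\cdot Y(T)$. If $e=0$ or $\delta s=0$, then $\delta s$ does not contribute to $\overline Y(0)\cdot Y'(0)$, and integration gives
$$
\operatorname{Re}\big(\overline Y(\tau)\cdot Y'(\tau)\big)=\bar v\cdot Bv+I_\tau(Y).\tag{2.10}
$$

Suppose $e=0$ and $Y(\tau)=0$. Extending $Y$ by zero and using Lemma 2.1 a), we get $I_\tau(Y)\ge0$. Hence $v=0$, and then $\delta s=0$. Thus $(E,x)$ are coordinates.

Next, let $y$ be real and orthogonal to $\gamma'(\tau)$. Choose the variation with $e=0$ and $Y(\tau)=y$. Since $v=0$ would force $y=0$, we have $|v|\ge c|y|$. Since $\operatorname{Im}Y$ vanishes at $\tau$, we have $I_\tau(\operatorname{Im}Y)\ge0$. So (2.10) gives
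$$
y\cdot(\operatorname{Im}\nabla^2_x\Theta)\,y\ge c|y|^2+I_\tau(\operatorname{Re}Y).
$$
By (2.9) and Lemma 2.1 b), $\operatorname{Im}\Theta-d_-\ge\frac c2|y|^2-O(|y|^3)$ at $\gamma(\tau)+y$. This proves b).

Finally, vary $\xi$ with $t=0$ fixed. Then $s$ changes by $-iG''(E_0)e$. If $Y$ is the field with $\delta s=0$, we have $\delta x=Y(T)$ and $\delta p=iY'(T)+iG''(E_0)\,e\,\nabla V(x_+)$. Therefore
$$
\operatorname{Im}(\overline{\delta x}\cdot\delta p)=\bar v\cdot Bv+I_T(Y)+G''(E_0)|e|^2.\tag{2.11}
$$
By Lemma 2.1, this is at least $\bar v\cdot Bv$. It is conserved for $t\ge0$, so c) follows. ∎

By part c), for small $\mu$ the function $\operatorname{Im}\Phi(0,x)$ has a unique critical point among real $x$ near $x_+$, and it is a non-degenerate minimum. Equivalently, there is a unique $\xi^*\in\mathbb C^n$ near $k$ for which $X(0,\xi^*)$ and $\dot X(0,\xi^*)$ are both real. We define
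$$
\alpha^*=\operatorname{Im}\Phi(0,X(0,\xi^*)).
$$
Both $\xi^*$ and $\alpha^*$ are real analytic in $\mu$. At $\mu=0$, they equal $k$ and $\alpha_0$.

### 2.3 Agmon Estimates

Let $R(\zeta)=(H-\zeta)^{-1}$ and $\zeta=\lambda+i\nu$. In the next lemma, $E\in[E_1,E_2)$ is arbitrary, $S=S(E)$, and $d_\pm$ refer to the energy $E$. We define
$$
m=S-d_-\ \text{ where }d_-\le S/2,\qquad m=\min(d_+,S/2)\ \text{ elsewhere}.
$$
Since $d_-+d_+\ge S$, the function $m$ is continuous and $m\ge S-d_-$.

**Lemma 2.3** *For each $\epsilon>0$, there is a $\delta>0$ such that for small $\hbar$, $\lambda\le E+\delta$, and $0<|\nu|\le1$,*
$$
\|\mathbf 1_+R(\zeta)v\|\le\nu^{-2}\,e^{\epsilon/\hbar}\,\|e^{-m/\hbar}v\|.\tag{2.12}
$$
*If $v$ and $v'$ are unit vectors supported in $\Omega_-$ and $\Omega_+$, and $J\subset(-\infty,E+\delta]$ is a bounded interval, then*
$$
\int_J|\langle v',R(\lambda+i\nu)v\rangle|\,d\lambda\le C_J\,|\nu|^{-1}e^{-(S-\epsilon)/\hbar}.\tag{2.13}
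$$

**Proof** We may assume $S>0$, and it suffices to prove the estimates with $C\epsilon$ in place of $\epsilon$. Let $d_0=\min(d_-,d_+,S/2)$ and $\omega=(1-\epsilon)(d_0-\epsilon)_+$. For $u=R(\zeta)v$, Agmon's identity reads
$$
\operatorname{Re}\langle e^{2\omega/\hbar}u,v\rangle=\tfrac{\hbar^2}2\|\nabla(e^{\omega/\hbar}u)\|^2+\int\left(V-\lambda-\tfrac12|\nabla\omega|^2\right)e^{2\omega/\hbar}|u|^2 .
$$
On $\{d_0>\epsilon\}$, (2.1) shows that $V-E$ has a positive lower bound. So does the expression in parentheses, if $\delta$ is small. Elsewhere $\omega=0$. Hence
$$
\|e^{d_0/\hbar}u\|+\|e^{d_0/\hbar}\hbar\nabla u\|\le e^{C\epsilon/\hbar}\big(\|u\|+\|e^{d_0/\hbar}v\|\big).\tag{2.14}
$$

Let $v'$ be supported in $\Omega_+$ and put $u'=R(\bar\zeta)v'$. Suppose first that $v$ is supported in $\{d_-\le S/2-\epsilon\}$. Choose a Lipschitz function $\theta$ that vanishes on this set and equals $1$ on $\{d_-\ge S/2\}$. Green's formula gives the flux identity
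$$
\langle v',u\rangle=\tfrac{\hbar^2}2\int\nabla\theta\cdot\big(u\nabla\overline{u'}-\overline{u'}\nabla u\big).
$$
Where $\nabla\theta\neq0$, we have $d_0\ge S/2-\epsilon$. So by (2.14),
$$
|\langle v',u\rangle|\le e^{-(S-C\epsilon)/\hbar}\big(\|u'\|+\|v'\|\big)\big(\|u\|+\|e^{d_-/\hbar}v\|\big).
$$
This implies (2.12) for such $v$. It also implies (2.13), by the Schwarz inequality and the identity $\int\|R(\lambda+i\nu)v\|^2d\lambda=\pi\|v\|^2/|\nu|$.

If instead $v$ is supported in $\{d_->S/2-\epsilon\}$, then $d_0\ge m-2\epsilon$ on its support. In this case (2.12) follows from $\langle v',u\rangle=\langle u',v\rangle$ and (2.14) for $u'$. ∎

The next lemma converts resolvent bounds into bounds in time. We write $\langle t\rangle=(1+t^2)^{1/2}$.

**Lemma 2.4** *Let $\chi$ be smooth and bounded, with bounded derivatives, and supported in an open set $J\subset\mathbb R$. Suppose $D$ is holomorphic for $\lambda\in J$ and $0<\nu<\nu_0$, and that $\int_J|D(\lambda+i\nu)|\,d\lambda\le A\nu^{-N}$ with $N\ge1$ an integer. Then for small $\hbar$,*
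$$
\Big|\int\chi(\lambda)\,e^{-it\lambda/\hbar}D(\lambda+i0)\,d\lambda\Big|\le C_\chi\,A\,(\langle t\rangle/\hbar)^N .
$$
*The same holds in the lower half plane.*

**Proof** Apply Stokes' formula with the extension $\tilde\chi=\vartheta(\nu\langle t\rangle/\hbar)\sum_{j\le N}\chi^{(j)}(\lambda)(i\nu)^j/j!$, where $\vartheta$ is a cutoff equal to $1$ near $0$. On its support, $e^{-it\zeta/\hbar}$ is bounded. Also $\bar\partial\tilde\chi=O(\nu^N)$, apart from a term $O(\langle t\rangle/\hbar)$ supported where $\nu$ is of order $\hbar/\langle t\rangle$. ∎

**Lemma 2.5** *Let $E\in\mathbb R$ and $\epsilon>0$. There is a $\delta>0$ with the following property. Let $\chi\in C_0^\infty(-\infty,E+\delta)$, and let $F$ be holomorphic and bounded by $1$ in a fixed neighborhood of its support. If $v_0$ and $v(s)$ are supported in $\Omega_-$, with $\|v_0\|\le1$ and $\|v(s)\|\le\langle s\rangle^{-2}$, then for small $\hbar$,*
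$$
\Big\|\mathbf 1_+(\chi F)(H)\,e^{-itH/\hbar}\Big(v_0+\int_{-\infty}^0e^{isH/\hbar}v(s)\,ds\Big)\Big\|\le\langle t\rangle\,e^{-(S(E)-\epsilon)/\hbar}.
$$

**Proof** This is trivial for $E\ge E_2$, and the case $E<E_1$ follows from the case $E=E_1$. Otherwise, Stone's formula, (2.13), and Lemma 2.4 bound the term with $v_0$ by $\langle t\rangle\beta$, where $\beta=e^{-(S(E)-\epsilon/2)/\hbar}$. The other term is then bounded by
$$
C\int\min(1,\langle t-s\rangle\beta)\,\langle s\rangle^{-2}ds\le C\langle t\rangle\,\beta\,(1+|\log\beta|).\qquad∎
$$

From now on, $d_\pm$ and $m$ refer to the energy $E_0$.

### 2.4 Complex WKB Analysis

We use analytic symbols as in [11, Sections 1–3], and we count $\mu$ among the holomorphic variables. An analytic symbol is a formal series $a=\sum\hbar^ja_j$ whose coefficients are holomorphic on a common domain and satisfy $|a_j|\le C^{j+1}j^j$. Summing up to $j\approx1/(C'\hbar)$, with $C'$ large, defines a function up to an error $O(e^{-c/\hbar})$.

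A *WKB function* has the form $\hbar^{l/2}a\,e^{i\varphi/\hbar}$ with $\varphi$ holomorphic. If it formally solves a Schrödinger equation, then the summed function solves that equation up to $O(e^{-c/\hbar})|e^{i\varphi/\hbar}|$.

We need the following form of the analytic stationary phase theorem and of Fourier inversion from [11]. Let $v=ae^{i\varphi/\hbar}$ be a WKB function near $(t_*,x_*)$ with $\partial_t^2\varphi\ne0$, and let $\zeta_*=-\partial_t\varphi(t_*,x_*)$.

- The stationary phase expansion of $\int e^{i\zeta t/\hbar}v(t,x)\,dt$ is a WKB function $\mathcal Fv$ near $(\zeta_*,x_*)$, defined up to a sign. Its phase is the critical value of $\varphi+\zeta t$, and its leading amplitude is $(2\pi i\hbar/\partial_t^2\varphi)^{1/2}a_0$.
- Call a short contour through $t_*$ *good* if, along it, $\operatorname{Im}(\varphi(t,x_*)+\zeta_*t)$ exceeds its value at $t_*$ by at least $c|t-t_*|^2$. For $(\zeta,x)$ near $(\zeta_*,x_*)$, the integral over a good contour equals $\mathcal Fv$, up to $O(e^{-c/\hbar})$ times the exponential factor. The orientation fixes the sign.
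- The analogous expansion of $(2\pi\hbar)^{-1}\int e^{-i\zeta t/\hbar}(\cdot)\,d\zeta$ inverts $\mathcal F$. These maps exchange formal solutions of $i\hbar\partial_tv=Hv$ and of $(H-\zeta)u=0$.

The next lemma is a standard fact, stated for long characteristics.

**Lemma 2.6** *For either of these two equations, suppose a holomorphic solution of the eikonal equation is given near a characteristic that is parameterized by a straight segment in complex time. If the data for the transport equations on a transversal through one end form an analytic symbol, then the solution is an analytic symbol near the whole characteristic. For the time–dependent equation in real time, the potential need only be bounded, continuous in time, and holomorphic in space.*

**Proof** Use flow coordinates $(\sigma,y)$, where $\sigma$ is the time along characteristics. After division by a non-vanishing solution of the first transport equation, the equations become $\partial_\sigma a_0=0$ and $\partial_\sigma a_j=La_{j-1}$. Here $L$ is a second order operator with bounded holomorphic coefficients. Thus
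$$
a_j=\sum_{l\le j}(\partial_\sigma^{-1}L)^{j-l}\,a_l(0,\cdot).
$$
Fix $j$, and use the norm $\sup e^{-j|\sigma|}|\cdot|$ on convex neighborhoods of the segment that shrink by $\delta/j$ at each step. By Cauchy's estimates, $L$ costs a factor $Cj^2$, while $\partial_\sigma^{-1}$ gains a factor $1/j$. Hence $|a_j|\le C^{j+1}j^j$. In the time–dependent case, $L$ contains no $\sigma$–derivatives, so $\sigma$ may be kept real. ∎

We can now construct the incident and reflected beam.

**Lemma 2.7** *There are $t_0>0$, a cutoff $\theta$ equal to $1$ near $k$, and functions $w(s)\in C_0^\infty(\mathbb R^n)$, defined for $s\in\mathbb R$ and small $\mu$, with these properties.*

*a) For $|s|\le t_0$, $w$ is a WKB function, cut off near $q(s)$, with phase $\varphi$ and leading amplitude $P\det(i\partial_\xi\tilde X)^{-1/2}$. Moreover, $|w|+|\hbar\nabla w|\le Ce^{(o(1)-c|x-q(s)|^2)/\hbar}$.*

*b) For $|s|\ge t_0$, $w(s)$ is supported in $\Omega_-$. For fixed $\hbar$, it is bounded in the Sobolev space $H^2$.*

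*c) The residual $r=(i\hbar\partial_s-H)w$ satisfies $\|r(s)\|\le\langle s\rangle^{-2}e^{-c/\hbar}$.*

*d) As $s\to-\infty$, $\|w(s)-e^{-isH_0/\hbar}\phi\|\to0$, where $\hat\phi=\theta Pe^{-\tilde g/\hbar}$.*

**Proof** For large $|s|$, we substitute
$$
w(s,x)=(is)^{-n/2}\,e^{ix^2/(2s\hbar)}\,u(-1/s,\,x/s).
$$
This preserves $L^2$ norms. It turns (1.1) into the Schrödinger equation for $u$ with the potential $\mathcal V$ of (2.5), and it multiplies residuals by $s^{-2}$.

We prescribe $u=Pe^{-\tilde g/\hbar}$ at $\sigma=0$. For $\mu=0$, the imaginary part of the Hessian of the phase is initially $B>0$. It remains positive along the real trajectory, as in Lemma 2.2 a), so no caustics occur. We apply Lemma 2.6 on a compact interval of $\sigma$, then on a compact interval of $s$, and then again in $\sigma$ up to $s=+\infty$. The last step is possible because $q$ is even.

We sum the symbol and multiply by a radial cutoff in $(x-q(s))/\langle s\rangle$ with small support. The errors from the summation and from the cutoff are exponentially small, which gives a), b), and c). Part d) is the usual large time asymptotics of the free evolution. ∎

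### 2.5 Connection Across the Barrier

For small $\tau>0$, parts a) and b) of Lemma 2.2 show that both $(s,x)$ and $(E,x)$ are coordinates at $s=-i\tau$. So $\partial_s^2\varphi\neq0$ there, and $u^0=\mathcal Fw$ is defined near $(E_0,\gamma(\tau))$. We take the sign that corresponds to a horizontal contour, oriented to the right. By Lemmas 2.2 b) and 2.6, $u^0$ extends along the whole open arc $\gamma((0,T))$ as a formal solution of $(H-\zeta)u^0=0$ with phase $\Theta$.

Put $\check\gamma(\tau)=\gamma(T-\tau)$. For small $\tau>0$, both $(E,x)$ and $(t,x)$ are coordinates at $t=i\tau$, $x=\check\gamma(\tau)$. We may therefore define a WKB solution $w^+$ of (1.1), with phase $\Phi$, by
$$
\mathcal Fw^+=Q(\zeta)\,u^0.\tag{2.15}
$$
Here we take the sign that corresponds to a vertical contour, oriented downward. By Lemmas 2.2 c) and 2.6, $w^+$ extends to a neighborhood of $(0,x_+)$. By analytic continuation of the coefficients, (2.15) holds for all small $\tau>0$.

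To find the amplitude of $w^+$, let $a_0$ and $b_0$ be the leading amplitudes of $w$ and $u^0$. Then $a_0^2\,ds\wedge dx=i^{-n}P^2\,ds\wedge d\xi$. Since $E=-\partial_s\varphi$, the stationary phase formula gives
$$
b_0^2\,dE\wedge dx=-2\pi i\hbar\;a_0^2\,ds\wedge dx .
$$
The transport equations say that these forms are invariant under the flow. The inverse transform removes the factor $-2\pi i\hbar$, and $dt\wedge d\xi=ds\wedge d\xi$. So the leading amplitude of $w^+$ is
$$
P(\xi)\,\det(i\,\partial_\xi X)^{-1/2},\tag{2.16}
$$
where the orientations chosen above fix the sign of the root.

So far, these connections are formal. The next two lemmas provide the contours that justify them. In both, $\mu=0$.

**Lemma 2.8** *Every real $x$ near $x_-$ with $V(x)>E_0$ can be written as $x=\gamma(\tau)+y$, with $V(x_-+y)=E_0$ and $0<\tau\le C(V(x)-E_0)^{1/2}$. There is a $\sigma_0>0$ such that for all these $x$ and all real $|\sigma|\le\sigma_0$,*
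$$
\operatorname{Im}\big(\varphi(s,x)+E_0s\big)\big|_{s=\sigma-i\tau}\ \ge\ d_-(x)+c\,(|y|^2+\tau\sigma^2).
$$

**Proof** Let $N=\nabla V(x_-)\neq0$. Since $\gamma'(\tau)=\tau N+O(\tau^3)$, the function $V(x-\gamma(\tau)+x_-)$ decreases at a rate comparable to $\tau$. This gives the representation. Similarly, $V(\gamma(\tau')+y)\ge E_0$ for $0\le\tau'\le\tau$. Using $\gamma+y$ as a test path, we get
$$
d_-(x)\le\int_0^\tau\big(\tfrac12|\gamma'|^2+V(\gamma+y)-E_0\big)\le\ell(\tau)+\gamma'(\tau)\cdot y+C\tau|y|^2 .
$$

Let $D(\tau,\sigma,y)$ be the left side of the asserted inequality minus $\ell(\tau)+\gamma'(\tau)\cdot y$, considered for all small $(\tau,\sigma,y)$. By (2.8) and (2.9), $D$ and its first derivatives in $(\sigma,y)$ vanish at $\sigma=0$, $y=0$. The eikonal equation gives $\partial_s^2\varphi=p\cdot(\nabla V+\nabla_x^2\varphi\,p)$, and $p=i\gamma'$ on the instanton. So $\partial_\sigma^2D(\tau,0,0)=|N|^2\tau+O(\tau^2)$. By Taylor's formula,
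$$
D(\tau,\sigma,y)=D(0,\sigma,y)+\tau\Big(\tfrac12|N|^2\sigma^2+O\big(\tau\sigma^2+|\sigma|^3+|\sigma||y|+|y|^2\big)\Big).
$$
Lemma 2.2 a) gives $D(0,\sigma,y)\ge c|x_-+y-q(\sigma)|^2$. When $V(x_-+y)=E_0$, the vector $y$ is almost orthogonal to $N$, while $q(\sigma)-x_-$ is almost parallel to $N$. Hence $D(0,\sigma,y)\ge c|y|^2$. It follows that $D\ge c(|y|^2+\tau\sigma^2)$ for small arguments, and the first term absorbs $C\tau|y|^2$. ∎

**Lemma 2.9** *For real $x$ near $x_+$ and small real $\tau$,*
$$
\operatorname{Im}\Phi(i\tau,x)+E_0\tau\ \ge\ \alpha_0-C\tau^2+c\,|x-x_+|^2.\tag{2.17}
$$
*If in addition $\tau\ge0$, then*
$$
\operatorname{Im}\Phi(i\tau,x)+E_0\tau\ \ge\ \alpha_0-d_+(x)+c\,|x-\check\gamma(\tau)|^2.\tag{2.18}
$$

**Proof** The left side has a critical point at $(0,x_+)$, with value $\alpha_0$. Its Hessian in $x$ is positive by Lemma 2.2 c). This gives (2.17).

Now put $y=x-\check\gamma(\tau)$. By (2.9), the left side is at least $\alpha_0-d_+(\check\gamma(\tau))-\check\gamma'(\tau)\cdot y+2c|y|^2$. So (2.18) follows if we show, for some $K$ and all small $\tau\ge0$, that
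$$
\Lambda(\tau,x):=d_+(\check\gamma(\tau))+\check\gamma'(\tau)\cdot y-K\tau|y|^2\ \le\ d_+(x).
$$
We have $\Lambda(0,x)=0$ and
$$
\partial_\tau\Lambda+\tfrac12|\nabla\Lambda|^2=V(\check\gamma)-E_0+\nabla V(\check\gamma)\cdot y-(K-2K^2\tau^2)|y|^2 .
$$
Since $V$ is smooth and bounded, this is at most $V(x)-E_0$ on all of $\mathbb R^n$, provided $K$ is large and $\tau$ is small. Therefore
$$
\Lambda(\tau,z(\tau))\le\int_0^\tau\big(\tfrac12|z'|^2+V(z)-E_0\big)
$$
for every path $z$. Given a curve from $U_+(E_0)$ to $x$, traverse it with speed $(2(V-E_0)_++\epsilon)^{1/2}$, and extend it backward in time by a constant. Apply the inequality to the last $\tau$ units of time, and let $\epsilon\to0$. This bounds $\Lambda(\tau,x)$ by the Agmon length of the curve. ∎

Choose a cutoff $\chi_+$ that equals $1$ near $x_+$ and has small support, disjoint from $\Omega_+$. The state that is spawned at the exit is
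$$
f=\chi_+\,w^+(0,\cdot).
$$
Let $r^+=(i\hbar\partial_t-H)\chi_+w^+$. By (2.17), we can choose $\tau_1>0$ so small that $\chi_+=1$ near $\check\gamma([0,\tau_1])$ and, for $|\tau|\le\tau_1$,
$$
e^{-E_0\tau/\hbar}\|\chi_+w^+(i\tau)\|\le Ce^{(C\tau^2-\alpha_0+o(1))/\hbar},\qquad
e^{-E_0\tau/\hbar}\|r^+(i\tau)\|\le e^{-(\alpha_0+c)/\hbar}.\tag{2.19}
$$
The same bounds hold after applying any fixed power of $H$.

**Lemma 2.10** *For $(\zeta,\mu)$ near $(E_0,0)$ with $\operatorname{Im}\zeta>0$, there is a $u\in H^2$ that vanishes on $\Omega_+$ and satisfies*
$$
(H-\zeta)u=i\hbar\left(f-Q(\zeta)\,e^{-i\zeta t_0/\hbar}\,w(-t_0)\right)+r_\zeta,\qquad\|e^{-m/\hbar}r_\zeta\|\le e^{-(\alpha_0+c)/\hbar}.
$$

**Proof** Call a function *negligible* at a point if, near that point, it and its gradient are $O(e^{(m-\alpha_0-c)/\hbar})$ for some $c>0$, uniformly for $(\zeta,\mu)$ near $(E_0,0)$. By continuity, it is enough to check a strict inequality between exponents at the point, for $\zeta=E_0$ and $\mu=0$. Since $m\ge S_0-d_-$, the function $Q(\zeta)e^{-(d_-+c)/\hbar}$ is negligible. Near $x_+$, we have $m=d_+$.

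Define
$$
u^-=\int_{-t_0}^\infty e^{i\zeta s/\hbar}w(s)\,ds,\qquad u^+=\int_{i\tau_1}^0e^{i\zeta t/\hbar}\chi_+w^+(t)\,dt .
$$
Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,1/2]$, and equal to $0$ on $[1,\infty)$. For a small $\delta_1>0$, let $\chi_1$ and $\chi_2$ equal $\vartheta((V-E_0)/\delta_1)$ on $Z_-$ and $Z_+$, respectively, and zero elsewhere. Put $\chi_3=1-\chi_1-\chi_2$. Let $\chi_\gamma$ equal $1$ near $\gamma\cap\operatorname{supp}\chi_3$ and be supported in a thin neighborhood of this set, in which Lemma 2.2 b) applies. We set
$$
u=\chi_1Qu^-+\chi_3\chi_\gamma Qu^0+\chi_2u^+ .
$$
This vanishes on $\Omega_+$, and
$$
\begin{aligned}(H-\zeta)u={}&\chi_1Q(H-\zeta)u^-+\chi_2(H-\zeta)u^++\chi_3Q(H-\zeta)\chi_\gamma u^0\\&+[H,\chi_1]\,Q(u^--\chi_\gamma u^0)+[H,\chi_2]\,(u^+-\chi_\gamma Qu^0).\end{aligned}
$$
We consider the five terms in order.

*First term.* By Lemma 2.7, $(H-\zeta)u^-=-i\hbar e^{-i\zeta t_0/\hbar}w(-t_0)+O(e^{-c/\hbar})$ in $L^2$, with $c$ independent of $\delta_1$. By (2.1), $d_-\le C\delta_1^{3/2}$ on the support of $\chi_1$. So the remainder has the required bound if $\delta_1$ is small.

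*Second term.* By (2.19), this is $i\hbar\chi_2\big(f-e^{-\zeta\tau_1/\hbar}\chi_+w^+(i\tau_1)\big)$ plus an admissible remainder. For small $\delta_1$, the point $\check\gamma(\tau_1)$ is outside the support of $\chi_2$. So (2.18) shows that the contribution from $i\tau_1$ is negligible. It also shows that $(1-\chi_2)f$ is negligible.

The last three terms are supported in a fixed compact set. It is enough to show that they are negligible at each point.

*Third term.* Off $\gamma$, $Qu^0$ is negligible by Lemma 2.2 b). At points of $\gamma$, we have $\chi_\gamma=1$ and $\operatorname{Im}\Theta=d_-$, and $u^0$ solves the equation with an exponentially small relative error.

*Fourth term.* Let $x\in\operatorname{supp}\nabla\chi_1$, so that $V(x)>E_0$. Only $|s|\le t_0$ contributes to $u^-$ near $x$. Fix $\sigma_0$ and a ball about $x_-$, independent of $\delta_1$, for which Lemma 2.8 holds and the cutoff in $w$ equals $1$ when $|s|\le\sigma_0$.

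If $|s|\ge\sigma_0$, or if $x$ is outside the ball, then $|x-q(s)|$ has a positive lower bound independent of $\delta_1$. This is because $q$ meets $\{V\ge E_0\}$ only at $s=0$. By Lemma 2.7 a), these contributions are negligible when $\delta_1$ is small.

In the remaining case, write $x=\gamma(\tau)+y$ as in Lemma 2.8, with $\tau\le C\delta_1^{1/2}$. Shift the segment $[-\sigma_0,\sigma_0]$ down to $\operatorname{Im}s=-\tau$. On the two vertical sides, $\operatorname{Im}(\varphi+E_0s)\ge c-C\tau$, so they contribute negligibly. If $y\ne0$, Lemma 2.8 shows that the horizontal part is negligible too. If $y=0$, that lemma shows that the horizontal contour is good. The integral then equals $u^0$ with an exponentially small relative error. In both cases, $Q(u^--\chi_\gamma u^0)$ is negligible at $x$.

*Fifth term.* Let $x\in\operatorname{supp}\nabla\chi_2$. If $x\notin\gamma$, then $u^+$ is negligible at $x$ by (2.18). If $x\in\gamma$, then $x=\check\gamma(\tau)$ with $0<\tau<\tau_1$. Equality holds in (2.18) at this $\tau$, so (2.18) says that the vertical contour is good. By (2.15), $u^+-Qu^0$ is negligible at $x$. ∎

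### 2.6 The Tunneling Wave Function for Exponentially Long Times

We can now prove the main result. Recall that $f$ is a WKB state supported near $x_+$, with phase $\Phi(0,x)$ given by (2.7) and leading amplitude (2.16). If $P(k,0)\neq0$, its norm is of exact order $\hbar^{n/4}e^{-\alpha^*/\hbar}$.

**Theorem 2.11** *Assume i)–iv) and (C1)–(C3). There exist $c>0$ and a neighborhood $\mathcal N$ of $\mu=0$, both independent of $\hbar$, such that for $\mu\in\mathcal N$, sufficiently small $\hbar$, and all $|t|\le e^{c/\hbar}$,*
$$
\Big\|\mathbf 1_+\Big(\Psi(t)-\mathbf 1_{\{t>0\}}\,e^{-itH/\hbar}f\Big)\Big\|\ \le\ e^{-(\alpha^*+c)/\hbar}.
$$

**Proof** We call a vector *small* if its restriction to $\Omega_+$ has norm $O(\langle t\rangle^2e^{-(\alpha_0+c)/\hbar})$ for some $c>0$, uniformly in $t$ and in $\mu$ near $0$. Since $\alpha^*\to\alpha_0$ as $\mu\to0$, it suffices to prove that the difference in the theorem is small.

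Fix $\epsilon$ much smaller than the constants $c$ in Lemmas 2.7 and 2.10. Let $\chi\in C_0^\infty(\mathbb R)$ equal $1$ near $E_0$. We take its support so small that Lemmas 2.3, 2.5, and 2.10 apply there, and so that $|G-G(E_0)|\le\epsilon$ in a complex neighborhood of it.

*Step 1: Momenta away from $k$.* Write $\psi_{\rm in}=(\chi Q)(H_0)\phi+\psi'$, with $\phi$ as in Lemma 2.7. Then $\hat\psi'=(1-\chi(\xi^2/2)\theta)Pe^{-g/\hbar}$ vanishes near $k$. By a partition of unity, $\psi'$ is a finite sum of pieces $\psi_j$ with $\hat\psi_j$ supported in arbitrarily small balls about points $\xi_j\in\mathcal K$ that stay away from $k$.

Let $J$ be a smooth cutoff with bounded derivatives that is supported in $\Omega_-\cap(-\mathcal C)$ and equals $1$ far out in a conic neighborhood of $-\mathcal K$. Then
$$
W\psi_j=J\psi_j-\frac i\hbar\int_{-\infty}^0e^{isH/\hbar}(HJ-JH_0)\,e^{-isH_0/\hbar}\psi_j\,ds .
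$$
By iv) and non-stationary phase, the integrand has norm at most $C\hbar^{-C}\langle s\rangle^{-2}\sup e^{-\operatorname{Re}g/\hbar}$, where the supremum is over the ball.

Since $HW=WH_0$, we may insert an energy cutoff near $\xi_j^2/2$ in front of $W\psi_j$. Lemma 2.5 then bounds $\mathbf 1_+e^{-itH/\hbar}W\psi_j$ by $\langle t\rangle e^{-(\alpha(\xi_j)-\epsilon')/\hbar}$. Here $\epsilon'$ is as small as we like if the balls and $\mu$ are small. By (C2), $e^{-itH/\hbar}W\psi'$ is small.

*Step 2: Reduction to the beam.* By Lemma 2.7 d),
$$
W\phi=e^{-it_0H/\hbar}w(-t_0)+\frac i\hbar\int_{-\infty}^{-t_0}e^{isH/\hbar}r(s)\,ds .
$$
After we apply $(\chi Q)(H)e^{-itH/\hbar}$, the integral is small by Lemma 2.7 b), c) and Lemma 2.5. So by Stone's formula, $\Psi(t)$ differs by a small vector from
$$
\frac1{2\pi i}\int\chi(\lambda)\,e^{-it\lambda/\hbar}\,Q(\lambda)\,e^{-i\lambda t_0/\hbar}\big(R(\lambda+i0)-R(\lambda-i0)\big)w(-t_0)\,d\lambda .\tag{2.20}
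$$

*Step 3: The two half planes.* For $\nu<0$, apply $H-\zeta$ to $\int_{-\infty}^{-t_0}e^{i\zeta s/\hbar}w(s)\,ds$. This function is supported in $\Omega_-$. The result is $i\hbar e^{-i\zeta t_0/\hbar}w(-t_0)$ plus a remainder that is supported in $\Omega_-$ and has norm $O(e^{-c/\hbar})$. By (2.12),
$$
\|\mathbf 1_+Q(\zeta)e^{-i\zeta t_0/\hbar}R(\zeta)w(-t_0)\|\le\nu^{-2}e^{-(\alpha_0+c)/\hbar}.
$$
For $\nu>0$, Lemma 2.10 and (2.12) give
$$
\big\|\mathbf 1_+R(\zeta)\big(Q(\zeta)e^{-i\zeta t_0/\hbar}w(-t_0)-f\big)\big\|\le\nu^{-2}e^{-(\alpha_0+c)/\hbar}.
$$
We apply Lemma 2.4 to matrix elements. It follows that (2.20) differs by a small vector from
$$
\frac1{2\pi i}\int\chi(\lambda)\,e^{-it\lambda/\hbar}R(\lambda+i0)f\,d\lambda .\tag{2.21}
$$

*Step 4: Removal of the cutoff.* With $\chi$ replaced by $1$, (2.21) equals $\mathbf 1_{\{t>0\}}e^{-itH/\hbar}f$. So we must show that it is small when $\chi$ is replaced by $1-\chi$.

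Let $h(t)=(H-E_0)^2\chi_+w^+(t)$. Since $f$ is supported away from $\Omega_+$,
$$
\mathbf 1_+R(\zeta)f=(\zeta-E_0)^{-2}\,\mathbf 1_+R(\zeta)h(0).
$$
On the support of $1-\chi$, we have $|\lambda-E_0|\ge\delta$ for some $\delta>0$. Choose $\tau$ with the sign of $\lambda-E_0$, and with $|\tau|\le\tau_1$ fixed so small that $C\tau^2\le\delta|\tau|/2$ in (2.19).

Apply $H-\zeta$ to $\int_{i\tau}^0e^{i\zeta t/\hbar}h(t)\,dt$, which vanishes on $\Omega_+$. We obtain $i\hbar h(0)$, the boundary term $-i\hbar e^{-\zeta\tau/\hbar}h(i\tau)$, and the integrated residual. By (2.19) and the choice of sign, the last two have norm at most $e^{-(\alpha_0+c)/\hbar}$ for small $\mu$. Hence
$$
\|\mathbf 1_+R(\zeta)f\|\le C\,\nu^{-1}\,|\lambda-E_0|^{-2}\,e^{-(\alpha_0+c)/\hbar}.
$$
Lemma 2.4 now completes the proof. ∎

### 2.7 The Gaussian Form of the Transmitted Wave

For $t\ge0$, let $a(t)=X(t,\xi^*)$. This is a real classical trajectory. Define
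$$
A(t)=i\,\partial_\xi X(t,\xi^*),\qquad M(t)=\partial_\xi\dot X(t,\xi^*)\,\big(\partial_\xi X(t,\xi^*)\big)^{-1}.
$$
The matrix $\mathcal H=A^*(\operatorname{Im}M)A$ is positive and independent of $t$. With the root continued from (2.16), we set
$$
\Psi_{\rm Gauss}(x,t)=\frac{P(\xi^*)}{\sqrt{\det A(t)}}\,\exp\Big\{\frac i\hbar\Big(\Phi(t,a(t))+\dot a(t)\cdot(x-a(t))+\tfrac12(x-a(t))\cdot M(t)(x-a(t))\Big)\Big\}.
$$
Its norm is
$$
\|\Psi_{\rm Gauss}(t)\|=(\pi\hbar)^{n/4}\,|P(\xi^*)|\,(\det\mathcal H)^{-1/4}\,e^{-\alpha^*/\hbar}.
$$

**Theorem 2.12** *Under the hypotheses of Theorem 2.11, for $\mu\in\mathcal N$ and $t$ in any bounded interval $[0,t_1]$,*
$$
\big\|\mathbf 1_+\big(\Psi(t)-\Psi_{\rm Gauss}(t)\big)\big\|\ \le\ C\,\hbar^{n/4+1/2}\,e^{-\alpha^*/\hbar}.
$$
*Suppose also that the real trajectory leaving $x_+$ at rest satisfies the analog of iv) as $t\to+\infty$, with $\Omega_+$ in place of $\Omega_-$. Then, for a possibly smaller $\mathcal N$, the estimate is uniform for $0\le t\le e^{c/\hbar}$.*

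**Proof** Taylor expansion of the phase and amplitude of $f$ about $a(0)$ gives $\|f-\Psi_{\rm Gauss}(0)\|\le C\hbar^{n/4+1/2}e^{-\alpha^*/\hbar}$. The parameters of $\Psi_{\rm Gauss}$ evolve by the classical flow, its linearization, and the classical action. By Hagedorn's theorem [12], for a smooth bounded potential such a Gaussian approximates the exact evolution with relative error $O(\hbar^{1/2})$ on bounded time intervals. So the first statement follows from Theorem 2.11.

Under the extra hypothesis, the construction in Lemma 2.7 continues $w^+$ to all $t\ge0$, with a residual bounded by $\langle t\rangle^{-2}e^{-(\alpha_0+c)/\hbar}$. By Duhamel's formula, the continued beam approximates $e^{-itH/\hbar}f$ with an exponentially small relative error for all $t\ge0$. In the variables (2.5), large times form a compact interval, and the phase changes only by a quadratic function of $x$. So the Taylor expansion about $a(t)$ is uniform in $t$. ∎

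**Remarks**

**i)** By linearity, $P$ may be a polynomial in $\hbar^{-1/2}$. This covers incoming Hermite–Gaussian wave packets. As in [1], the transmitted wave is then a pure Gaussian to leading order, provided the highest coefficient does not vanish at $\xi^*$.

**ii)** For the Gaussians (2.3) with $\kappa>T$ and $\mu=0$, we have $|\eta|<|k|$. By continuity, for all small $\mu$ the transmitted packet has strictly more energy than the center of the incoming one.

Finally, we prove item 3 of Section 1.1. Call $\gamma$ *non-degenerate* if the only fields with $\nabla V(x_-)\cdot Y(0)=\nabla V(x_+)\cdot Y(T)=0$ and $I_T(Y)=0$ are the multiples of $\gamma'$. This holds in the example of Section 2.1. Translating the incoming packet by $b$ replaces $g$ by $g+ib\cdot\xi$, and leaves its momentum distribution unchanged.

**Corollary 2.13** *Let $n\ge2$, let $\gamma$ be non-degenerate, and take $g(\xi,b)=g(\xi,0)+ib\cdot\xi$ with $b\perp k$. For small $b\neq0$, the momentum $\xi^*$ is not real, and*
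$$
\alpha^*(b)\ \ge\ \alpha_0+c\,|b|^2 .
$$

**Proof** At fixed $x$, the first variation of the action gives $\nabla_b\Phi(0,x)=-\xi$. Since $\operatorname{Im}\Phi(0,\cdot)$ is critical at $a(0)$, it follows that $\nabla_b\alpha^*=-\operatorname{Im}\xi^*$, which vanishes at $b=0$.

Fix a direction $b$, and let $v$ be the derivative of $\xi^*$ in that direction at $0$. The second derivative of $\alpha^*$ in that direction is $-b\cdot\operatorname{Im}v$. The asymptotic data of $\tilde X$ vary by $(b-i\tilde g''v,v)$. So the calculation that led to (2.11) acquires the extra term $b\cdot\operatorname{Im}v$. Its left side now vanishes, because the final point stays real. Hence
$$
-b\cdot\operatorname{Im}v=\bar v\cdot Bv+I_T(Y)+G''(E_0)\,|k\cdot v|^2 .
$$
By Lemma 2.1, the right side is non-negative. It vanishes only if $v=0$ and $I_T(Y)=0$. In that case, $Y$ is a multiple of $\gamma'$, so the variation is a time translation. This forces $b$ to be parallel to $k$, and so $b=0$. The Hessian of $\alpha^*$ on $k^\perp$ is therefore positive definite, and both claims follow. ∎
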